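\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\rank}{\op{Rank}}
\newcommand{\cnt}{\op{Count}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Data-Analysis Queries on Grids\\ in Succinct Space and Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study statistical queries on the values of the points inside a rectangle of a
two-dimensional grid. For quantiles, successors, predecessors and majorities with a
variable threshold, the structures of Navarro, Nekrich and Russo take $O(n^\eps)$
time in linear space. We answer quantile queries in $O(\log^{6+\eps}n)$ and
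successor queries in $O(\log^{5+\eps}n)$ worst-case time, with only
$n\log n+o(n\log n)$ bits besides the coordinates and values. The main tool is an
index that ranks the keys of an unsorted array using less than one bit per key. We
also obtain faster structures for majorities, sums and minima, and a dynamic
structure in linear space.
\end{abstract}

\section{Introduction}

A question such as ``what is the median price of the flats whose size and age lie in
given intervals?'' selects records by two attributes and summarizes a third.
Geometrically, we have $n$ points on a grid, each with a value in $[0,W)$, and we ask
about the values inside a rectangle $Q=[x_0,x_1]\times[y_0,y_1]$. On large
collections one wants the structure to be no larger than the data. We call it
\emph{linear} if it takes $O(n)$ words, and \emph{succinct} if it takes
$n\log n+o(n\log n)$ bits besides the sorted coordinates and the bare values.

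Navarro, Nekrich and Russo \cite{NNR} studied the following queries in this setting.
\begin{description}
\item[\op{Quantile}:] the value of rank $k$ among those in $Q$
(Section~\ref{sec:quantile}).
\item[\op{Majority}$(\alpha)$:] all values held by more than a fraction $\alpha$ of
the points in $Q$ (Section~\ref{sec:maj}).
\item[\op{Succ}/\op{Pred}:] the closest value in $Q$ that is at least/at most a given
one (Section~\ref{sec:succ}).
\item[\op{Sum}/\op{Avg}/\op{Var}/\op{Min}/\op{Max}:] the usual aggregates over $Q$
(Section~\ref{sec:sum}).
\end{description}
They solve the last group succinctly in polylogarithmic time. For the first three,
with $m$ distinct values and a parameter $\ell$, they use
$n\log n\log_\ell m+O(n\log m)$ bits and $O(\ell\log n\log_\ell m)$ time, multiplied
by $1/\alpha$ for majorities. In linear space this is $O(n^\eps)$ time, and no choice
of $\ell$ is succinct when $m=n^{\Omega(1)}$. This tradeoff is our main target.

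Chan and Zhou \cite{CZ15} later answered quantile queries in
$O((\log n/\log\log n)^2)$ time with $O(n\log n/\log\log n)$ words. These are also
the bounds of JaJa et al.~\cite{JMS04} for three-dimensional range counting, which is
equivalent to the quantile problem up to a binary search.

A different line of work uses \emph{function inversion} \cite{Hel80,FN99}, in which a
small index finds preimages of a function that can only be evaluated forwards. Aronov
et al.~\cite{ACDI} applied it to searching, counting and selection in boxes. Dinur et
al.~\cite{DGYZ} improved their counting index to $\tilde O(n^{1-\delta})$ space and
$\tilde O(n^{3\delta})$ time. McCauley \cite{McC24} and Bibbens et al.~\cite{BBM26}
used inversion to shrink near-neighbor and text indexes. The idea of replacing stored
tables by inversion comes from these papers. Moreover, taking
$\delta=\Theta(\log\log n/\log n)$ in such a tradeoff already gives \emph{some}
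polylogarithmic time in linear space, with an exponent hidden in the $\tilde O$
notation.

That exponent is large. In three dimensions, the reduction of \cite{ACDI} inverts a
function on $N=\Theta(n\log^3n)$ elements at up to $\Theta(\log^3n)$ places. The
sharpest general tradeoff we know in this regime, by Naor and Sieradzki \cite{NS26},
inverts in expected time $O(N^3/(M^3\log N))$ with $M$ words. For $M=n$ the two
together give $O(\log^{11}n)$ time just to test one box for emptiness. The optimal
inverter of Kuszmaul and Kuszmaul \cite{KK26} does not apply, since it spends
$\Omega(\log\log N)$ bits per element.

Our main result (Theorem~\ref{thm:quantile}) is that, for $1/\log m\le t\le\log n$,
quantile queries can be answered with
\[
 n\log n\,(1+1/t)+O(n)\ \text{bits}\qquad\text{and}\qquad
 O\bigl(t^3\log^4m\,\log^2n\,(\log\log n)^7\bigr)\ \text{time}.
\]
Thus $O(\log^{6+\eps}n)$ time is possible even in succinct space. Successor and
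predecessor queries are faster by a factor $\log n$. All our queries are
deterministic and always correct, and their time bounds are worst-case.

The result rests on a \emph{sorting index} (Theorem~\ref{thm:index}). For
polylogarithmic $s$, it takes $O(n/s)$ bits and computes ranks in an unsorted array
in $O(s^3\log n(\log\log n)^7)$ time. In the same space, the general tradeoff of
\cite{NS26} gives $O(s^3\log^2n)$ expected time for the easier task of finding one
occurrence of a value. We store the points once, and replace each of the $O(\log^2n)$
sorted orders of a three-dimensional range tree by such an index.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ll|ll|l}
Operation & \multicolumn{2}{c|}{Navarro et al.~\cite{NNR}} &
\multicolumn{2}{c|}{This paper} & Source\\ \hline
\op{Quantile} & $O(n^\eps)$ & linear & $O(\log^{6+\eps}n)$ & succinct &
Thm.~\ref{thm:quantile}\\
\op{Majority}, variable & $O(\frac1\alpha n^\eps)$ & linear &
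$O(\frac1\alpha\log^{6+\eps}n)$ & succinct & Thm.~\ref{thm:maj}\\
 & & & $O(\frac1\alpha\log^{1+\eps}n)$ & linear & Thm.~\ref{thm:maj}\\
\op{Succ}, \op{Pred} & $O(n^\eps)$ & linear & $O(\log^{5+\eps}n)$ & succinct &
Thm.~\ref{thm:succ}\\
\op{Sum}, \op{Avg}, \op{Var} & $O(t\log^3n)$ & succinct & $O(\log^{5/2+\eps}n)$ &
succinct & Thm.~\ref{thm:sum}\\
\op{Min}, \op{Max} & $O(t\log^2n)$ & succinct & $O(\log^{3/2+\eps}n)$ & succinct &
Thm.~\ref{thm:sum}\\
\op{Quantile}, dynamic & $O(n^\eps)$ & linear & $O(\log^{6+\eps}n)$ & linear &
Thm.~\ref{thm:dyn}
\end{tabular}
\caption{Query time and space when $\log m$ and $\log W$ are $\Theta(\log n)$. Here
$\eps>0$ is any constant and $t$ is any function in $\omega(1)$. The last row assumes
a grid of polynomial size.}
\label{tab:results}
\end{table}

Two further results use simpler means. For majorities, random sampling gives
$O(\frac1\alpha\log^{1+\eps}n)$ time in linear space. For sums and minima, we speed
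up the succinct structures of \cite{NNR} by nearly $\sqrt{\log n}$. If linear space
with a larger constant is acceptable, the $O(\log^{2+\eps}n)$ time of Chazelle
\cite{Cha88} for sums and the $O(\log^\eps n)$ time of Nekrich \cite{Nek21} for
minima remain better. Table~\ref{tab:results} collects our bounds.

\section{Basic Structures}\label{sec:basic}

We use the word RAM with multiplication. A word has $\Omega(\log n)$ bits and can
hold a coordinate or a value. Logarithms are binary, $n$ exceeds a suitable constant,
and
\[ \lambda=\lceil\log\log n\rceil . \]
An integer or bit string is \emph{short} if it has $O(\log n)$ bits. A tuple of short
integers is identified with the concatenation of its fixed-width fields. A parameter
is \emph{polylogarithmic} if it is at most $\log^c n$ for a fixed $c$, so its
logarithm is $O(\lambda)$. We need the following known tools.

\begin{lemma}\label{lem:tools}
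The following structures exist, and can be built in expected linear time when sets
are given in sorted order.
\begin{enumerate}
\item[(a)] \emph{Sparse sets \cite{Eli74,OS07}.} For $g\ge2$, a set of $M$ elements
of $[0,N)$ can be stored in $M\log g+O(M+N/g)$ bits, so that the element of a given
rank is found in $O(1)$ time, and rank and membership queries take $O(\log g)$ time.
\item[(b)] \emph{Monotone hashing \cite{BBPV09}.} For a set of $M$ short integers,
$O(M\lambda+\log n)$ bits suffice to map each member to its rank in $O(1)$ time.
Other inputs are mapped arbitrarily into $[0,M)$.
\item[(c)] \emph{Cycle shortcuts \cite{Hel80,MRRR12}.} For a permutation $\pi$ of
$[0,M)$ and an integer $\kappa\ge1$, an index of $O(M+(M/\kappa)\log M)$ bits
computes $\pi^{-1}$ with $O(\kappa)$ evaluations of $\pi$ and $O(\kappa)$ further
time.
\item[(d)] \emph{Dictionaries \cite{FKS84}.} A set of $M$ short integers can be
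stored in $O((M+1)\log n)$ bits with $O(1)$ membership time.
\item[(e)] \emph{Hash functions \cite{Die96}.} For $a=O(\log n)$ there is a pairwise
independent family of maps from short integers to $[0,2^a)$, with uniform values.
Each map takes $O(\log n)$ bits and $O(1)$ time.
\item[(f)] \emph{Range extrema \cite{Fis10}.} For an array of length $M$, $O(M)$ bits
suffice to find the position of a minimum (or maximum) of any interval in $O(1)$
time, without the array.
\end{enumerate}
\end{lemma}

\subsection{Representation of Grids}\label{sec:grids}

We count space as in \cite{NNR}. The sorted lists of $x$- and $y$-coordinates and
$n\lceil\log W\rceil$ bits for the values are not charged. Binary searches in the two
lists translate a query to rank space, where the grid is $[0,n)^2$ and every row and
column has one point. We keep the $y$-ranks in a plain array in $x$-order, using
$n\log n+O(n)$ bits.

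Let $m\ge2$ be the number of distinct values. We store their set with
Lemma~\ref{lem:tools}(a), in $m\log(W/m)+O(m)$ bits, and keep for each point the rank
of its value. Together these take $n\log W+O(n)$ bits. So, at a charge of $O(n)$
bits, we may assume that values lie in $[0,m)$. The coordinates $x(p),y(p)$ and the
value $w(p)$ of the $p$-th point are available in constant time.

\section{Sorting Indexes}\label{sec:index}

Suppose that each position $p\in[0,n)$ has a \emph{key} $K(p)\in[0,2^b)$, where
$b=\Theta(\log n)$. The keys are distinct and computable in constant time. We want to
compute $\rank(z)=|\{p:K(p)<z\}|$ without storing their sorted order. The plan is to
group the keys into small classes, so that the class of a key is cheap to compute. A
query then recovers one class by function inversion.

\subsection{Listing Small Preimages}

We use the rainbow chains of Oechslin \cite{Oec03}, which were analyzed under
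pairwise independence in \cite{DGYZ,NS26}. Up to factors of $\lambda$, the bound
below is the one that prism tables \cite{NS26} achieve in expectation for a single
preimage. We need all preimages and a worst-case bound. We obtain them by regarding
the map from chains to endpoints as a permutation, and inverting it without storing
it.

\begin{lemma}\label{lem:invert}
Let $f$ map $[0,n)$ to short integers in time $T\ge1$, with at most $\Delta$
preimages per value. Let $\Delta$ and $r\ge2$ be polylogarithmic integers. An index
of $O(n\lambda^2/r)$ bits lists $f^{-1}(y)$, for any $y$, in time
$O(\Delta r^2T\log n)$. It is built in expected time $O(n\lambda T)$ using $O(n)$
words.
\end{lemma}
\begin{proof}
Round $\Delta$ up to a power of two. Extend the domain to $[0,N)$, for a power of two
$N<2n$, giving each added element a new image of its own. Let
$q=\lfloor N/(8r)\rfloor$ and $\theta=qr/N$, so that $1/16\le\theta\le1/8$.

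\emph{Chains.} A \emph{table} uses mutually independent functions from
Lemma~\ref{lem:tools}(e): $g_0,\dots,g_r$ with range $[0,N)$, and
$\eta_0,\dots,\eta_{r-1}$ with range $[0,\Delta)$. The functions with subscript $i$
form \emph{round} $i$. Chain $j\in[0,q)$ is defined by
\[
 a_0=j,\qquad x_i=g_i(a_i)\quad(0\le i\le r),\qquad
 a_{i+1}=(f(x_i),\eta_i(x_i))\quad(0\le i<r).
\]
Its \emph{endpoint} is $x_r$. A chain \emph{survives} if no other chain has the same
endpoint, and then it \emph{covers} $x_0,\dots,x_{r-1}$.

\emph{Coverage.} We claim that a table covers any fixed $p$ with probability at least
$1/32$. For $i<r$, let $A_{j,i}$ be the event that $x_i=p$ in chain $j$. Since $a_i$
depends only on earlier rounds, $A_{j,i}$ has probability $1/N$ conditioned on any
outcome of those rounds.

Take a second chain, whose terms we mark with primes. For $k<r$, let $C_k$ be the
event that $a_k\ne a'_k$ and $a_{k+1}=a'_{k+1}$. Let $C_r$ be the event that
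$a_r\ne a'_r$ and $x_r=x'_r$. If the two endpoints coincide, some $C_k$ occurs.
Condition on the rounds before $k$ and on $x_k$. If $a_k\ne a'_k$, then $x'_k$ is
uniform. It equals $x_k$ with probability $1/N$. It is a different element with the
same image under $f$ with probability less than $\Delta/N$, and in that case (for
$k<r$) $\eta_k$ agrees on the two with probability $1/\Delta$. So the conditional
probability of $C_k$ is at most $2/N$.

If $i\le k$, this conditioning determines $A_{j,i}$. If $i>k$, the rounds before $i$
determine $C_k$. In both cases $\Pr[A_{j,i}\cap C_k]\le2/N^2$. Let $B_{j,i}$ be the
event that $A_{j,i}$ occurs and chain $j$ survives. Summing over $k$ and over the
other chains gives
\[ \Pr[B_{j,i}]\ \ge\ \frac1N-\frac{2(r+1)q}{N^2}\ \ge\ \frac{1-3\theta}{N}. \]
For $j\ne j'$ the events $B_{j,i}$ and $B_{j',i}$ are disjoint, because chains with
the same $x_i$ have the same endpoint. For $i\ne i'$ and any $j,j'$ we have
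$\Pr[A_{j,i}\cap A_{j',i'}]=1/N^2$. By Bonferroni's inequality, one of the $qr$
events $B_{j,i}$ occurs with probability at least
$\theta(1-3\theta)-\theta^2/2\ge\frac1{16}\cdot\frac9{16}>\frac1{32}$.

We draw $\lceil32\ln(r\log n)\rceil=O(\lambda)$ independent tables. The expected
number of elements that none of them covers is at most $N/(r\log n)$. We redraw until
the number is at most twice that, which takes $O(1)$ expected attempts. The uncovered
elements are stored in an array sorted by image, in $O(n/r)$ bits.

\emph{Representation.} For each table we store the hash functions, the set $J$ of
surviving chains, and the set $Z$ of their endpoints. The two sets use
Lemma~\ref{lem:tools}(a), with $g=2$ and $g=r$ respectively. Let $\pi(e)$ be the rank
in $Z$ of the endpoint of the chain that has rank $e$ in $J$. Then $\pi$ is a
permutation of $[0,|J|)$, and it can be evaluated in $O(rT)$ time by running one
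chain. We store only its index from Lemma~\ref{lem:tools}(c), with
$\kappa=\lceil(\log n)/\lambda\rceil$. A table takes
$O(q\lambda+N/r+r\log n)=O(n\lambda/r)$ bits, and it is built in $O(nT)$ time with an
array of $N$ endpoint counters. This gives the space and construction bounds.

\emph{Queries.} The uncovered preimages of $y$ are found by binary search. Then, for
every table, every $i\in[0,r)$ and every $c\in[0,\Delta)$, we set $a_{i+1}=(y,c)$ and
run the recurrence to an endpoint. If that endpoint is in $Z$, we use $\pi^{-1}$ to
identify the surviving chain that ends there. We run that chain from its start, and
report its element $x_i$ if $f(x_i)=y$. Duplicates are removed with a search tree of
size at most $\Delta$.

Everything reported is a preimage of $y$. Conversely, a preimage $p$ covered at step
$i$ of some chain is reported for $c=\eta_i(p)$. There are $O(\lambda r\Delta)$
trials, each of cost $O(\kappa rT)$, so the time is $O(\Delta r^2T\log n)$.
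\end{proof}

\subsection{Grouping the Keys}

One could form the classes by storing every $\tau$-th key as a separator. That costs
$\Theta(\log n)$ bits per class, and would force the classes to be larger by about
that factor. We spend only $O(\lambda^2)$ bits per separator. The ingredients are a
sampled trie with fingerprints, as in Belazzougui et al.~\cite{BBPV09}, and the
search over prefix lengths of Waldvogel et al.~\cite{WVTP97}. Monotone hashing of all
the keys would cost $\Omega(n)$ bits, so we must avoid storing anything for a typical
key.

Fix a polylogarithmic integer $\tau\ge\lambda^2$. The \emph{sample} $z_i$ is the key
of rank $i\tau$, for $0\le i<n/\tau$. An interval of integers without samples holds
fewer than $\tau$ keys. We regard integers in $[0,2^b)$ as $b$-bit strings, and write
$I(h)=[\lo(h),\hi(h))$ for the interval of those with prefix $h$.

Let $H_0$ consist of the empty string, the samples, and the longest common prefix of
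each two consecutive samples. The longest common prefix of any run of consecutive
samples is then in $H_0$. A \emph{truncation} of a string of length $\ell$ is its
prefix of length $2^k\lfloor\ell/2^k\rfloor$, for some $k\ge0$. Let $H$ be the set of
all truncations of strings of $H_0$. It is closed under truncation, each member is a
prefix of a sample, and $|H|=O(n\lambda/\tau)$. The \emph{class} of $z\in[0,2^b)$ is
its longest prefix in $H$.

\begin{lemma}\label{lem:class}
At most $4\tau$ keys have the same class. A structure of $O(n\lambda^2/\tau)$ bits,
built in expected time $O(n\log n)$ using $O(n)$ words, supports the following
operations.
\begin{enumerate}
\item[(i)] Given a prefix $h$ of a key, decide whether $h\in H$, and if so return
$\rank(\lo(h))$ and $\rank(\hi(h))$ modulo $\tau$, in $O(1)$ time.
\item[(ii)] Compute the class of a key in $O(\lambda)$ time.
\item[(iii)] Return $z_i$ given $i$, or the last $i$ with $z_i\le z$ given $z$, in
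$O(\lambda\log n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in H$. If $|h|=b$, only one key has class $h$. Otherwise consider a half
$I(hc)$ of $I(h)$, where $c\in\{0,1\}$. If it has no samples, it has fewer than
$\tau$ keys. If it has samples, their longest common prefix $h'$ is in $H$ and is
longer than $h$. The keys of class $h$ in this half then lie in
$I(hc)\setminus I(h')$, which consists of at most two intervals without samples. Each
half therefore contributes fewer than $2\tau$ keys.

(i) Encode each string $h$ as the short integer $h10^{b-|h|}$, and build the function
$\mu$ of Lemma~\ref{lem:tools}(b) on $H$. Then draw $\phi$ from
Lemma~\ref{lem:tools}(e) with $a=\lceil\log(\tau b^2)\rceil$. For $h\in H$, cell
$\mu(h)$ of an array holds $\phi(h)$ and the two residues. This takes $O(|H|\lambda)$
bits.

A string $h$ \emph{passes} if $\phi(h)$ is the fingerprint in cell $\mu(h)$. Members
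of $H$ pass, and any other string passes with probability at most $1/(\tau b^2)$. The
keys have $n(b+1)$ prefixes, counted with repetition. After $O(1)$ expected draws of
$\phi$, only $O(n/(\tau b))$ of them pass wrongly. We store these in a dictionary, in
$O(n/\tau)$ bits, which makes the test exact on all prefixes of keys.

(ii) Start with $\ell=0$. For $k=\lfloor\log b\rfloor,\dots,0$, add $2^k$ to $\ell$
if $\ell+2^k\le b$ and the prefix of the key of length $\ell+2^k$ is in $H$. Let
$\ell^*$ be the length of the class. By induction,
$\ell=2^k\lfloor\ell^*/2^k\rfloor$ after step $k$. Indeed, if bit $k$ of $\ell^*$ is
$1$, the tested prefix is a truncation of the class, so it is in $H$. If that bit is
$0$, the tested length exceeds $\ell^*$, so the test fails.

(iii) Store the set of positions of the samples with Lemma~\ref{lem:tools}(a), using
$g=\tau$, and a monotone hash function on the samples. The map that sends $e$ to the
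number of the sample at the $e$-th stored position is a permutation computable in
$O(1)$ time. We index it by Lemma~\ref{lem:tools}(c) with
$\kappa=\lceil\log n\rceil$. Its inverse gives the position of $z_i$, and hence
$z_i$, in $O(\log n)$ time. We also store every $\kappa$-th sample explicitly. A
binary search on these, followed by $O(\lambda)$ retrievals, locates $z$. This part
takes $O(n\lambda/\tau)$ bits.

The construction time is dominated by sorting, ranking the ends of the intervals
$I(h)$, and testing all prefixes of keys.
\end{proof}

\subsection{Ranks and Blocks}

A class need not be an interval, and a query need not be a key, so
Lemma~\ref{lem:class}(ii) cannot be applied to it. Both difficulties are resolved by
looking at the two neighboring samples.

\begin{theorem}\label{thm:index}
For any polylogarithmic integer $s\ge1$, there are a partition of the ranks $[0,n)$
into $O(n/s)$ intervals, called \emph{blocks}, and an index of $O(n/s)$ bits that
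performs each of the following in $O(s^3\lambda^7\log n)$ time:
\begin{enumerate}
\item[(i)] compute $\rank(z)$ for any $z$;
\item[(ii)] find the number of the block containing a given rank;
\item[(iii)] list the positions of the keys of a given block.
\end{enumerate}
The index is built in expected time $O(n\log n)$ using $O(n)$ words.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:class} with $\tau=s\lambda^2$. Apply Lemma~\ref{lem:invert} to
the function that maps $p$ to the class of $K(p)$, with $\Delta=4\tau$, $r=\tau$ and
$T=O(\lambda)$. Both structures take $O(n/s)$ bits. The positions of any one class
can now be listed in time $O(\tau^3\lambda\log n)=O(s^3\lambda^7\log n)$.

The \emph{cut points} $\lo(h)$ and $\hi(h)$, for $h\in H$, divide $[0,2^b)$ into
half-open \emph{pieces}. All integers in a piece have the same prefixes in $H$, and
thus the same class. A block is the set of ranks of the keys in a piece that contains
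some key. There are at most $2|H|$ blocks. We store their first ranks with
Lemma~\ref{lem:tools}(a) and $g=\tau$, in $O(|H|\lambda+n/\tau)=O(n/s)$ bits. This
solves (ii).

Let $G_i=[z_i,z_{i+1})$, or $G_i=[z_i,2^b)$ if $z_i$ is the last sample. Samples are
cut points, so $G_i$ is a union of pieces. We show how to reconstruct them. Suppose
that $h\in H$ and $I(h)$ meets $G_i$. Since $I(h)$ is an interval that also contains
a sample, it contains $z_i$ or $z_{i+1}$. So we find all such $h$ by retrieving these
two samples and testing their prefixes with Lemma~\ref{lem:class}(i).

Every cut point $e\in G_i$ with $e>z_i$ comes from one of these strings, since its
interval contains $e$ or $e-1$. Also $i\tau<\rank(e)\le(i+1)\tau$, so the stored
residue determines $\rank(e)$. After sorting these $O(b)$ cut points, we know all
pieces of $G_i$ and the number of keys before each. The class of any one piece is the
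longest string found whose interval contains it. All this takes $O(\lambda\log n)$
time. To list the keys of a piece, we list its class and discard the keys outside the
piece.

For (i), the answer is $0$ if $z<z_0$ and $n$ if $z\ge2^b$. Otherwise we find the
$G_i$ and then the piece $[e,e')$ containing $z$. We list that piece, and add to
$\rank(e)$ the number of its keys below $z$. For (iii), let $\rho$ be the first rank
of the block. The key of rank $\rho$ lies in $G_{\lfloor\rho/\tau\rfloor}$, in the
last piece $[e,e')$ with $\rank(e)\le\rho$. We list that piece.
\end{proof}

In particular, the keys $K(p)=(f(p),p)$ let us invert an arbitrary constant-time
function $f$ with short values within the same bounds: compute $\rank((y,0))$ and
inspect the block containing that rank.

\section{Range Median and Quantiles}\label{sec:quantile}

As in \cite{NNR}, we search a binary tree on the values. \emph{Node} $(j,v)$ stands
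for the values $w$ with $\lfloor w/2^j\rfloor=v$. Let $\cnt(Q,j,v)$ be the number of
points of $Q$ whose value belongs to this node. Navarro et al.\ store a grid of
points at the nodes. We store only sorting indexes.

\begin{lemma}\label{lem:count}
Consider a read-only array of $n$ points with short coordinates and values in
$[0,m)$, where $2\le m\le n^{O(1)}$. For any polylogarithmic integer $s\ge1$, an
index of $O((n/s)\log n\log m)$ bits computes $\cnt(Q,j,v)$ in
$O(s^3\lambda^7\log^2n)$ time. It is built in expected time $O(n\log^3n)$ using
$O(n)$ additional words.
\end{lemma}
\begin{proof}
For each of the $O(\log m)$ heights $j$ of the value tree and each of the $O(\log n)$
heights $i$ of the binary tree on the $y$-axis, build the index of
Theorem~\ref{thm:index} for the keys
\[
 K_{j,i}(p)=\bigl(\lfloor w(p)/2^j\rfloor,\ \lfloor y(p)/2^i\rfloor,\ x(p),\ p\bigr).
\]
These keys are distinct, short, and computed from the array in constant time. We give
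the third field one spare bit, and build the indexes one at a time.

Split $[y_0,y_1]$ into $O(\log n)$ \emph{bands} $[u2^i,(u+1)2^i)$. Consider the
points of such a band with value in node $(j,v)$ and $x$-coordinate in $[x_0,x_1]$.
In the order of $K_{j,i}$ their ranks are exactly
\begin{equation}\label{eq:interval}
 \bigl[\ \rank((v,u,x_0,0)),\ \ \rank((v,u,x_1+1,0))\ \bigr).
\end{equation}
Adding the lengths of these intervals takes $O(\log n)$ rank operations.
\end{proof}

\begin{theorem}\label{thm:quantile}
Let $n$ two-dimensional points carry $m$ distinct values from $[0,W)$, and let
$1/\log m\le t\le\log n$. A structure of $n\log n\,(1+1/t)+O(n)$ bits answers
$\op{Quantile}(k,Q)$ in worst-case time $O(t^3\log^4m\,\log^2n\,(\log\log n)^7)$. It
is built in expected time $O(n\log^3n)$.
\end{theorem}
\begin{proof}
Represent the points as in Section~\ref{sec:grids}, and add the index of
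Lemma~\ref{lem:count} with $s=\lceil ct\log m\rceil$. For a large enough constant $c$
it takes at most $(n\log n)/t$ bits.

Start at the root $(\lceil\log m\rceil,0)$. At a node $(j,v)$ with $j>0$, compute
$e=\cnt(Q,j-1,2v)$. If $k\le e$, move to $(j-1,2v)$. Otherwise subtract $e$ from $k$
and move to $(j-1,2v+1)$. Throughout, the answer is the $k$-th smallest value of $Q$
within the current node, so it is the leaf we reach. There are $\lceil\log m\rceil$
counts, each taking $O(t^3\log^3m\,\lambda^7\log^2n)$ time.
\end{proof}

The choice $t=1$ gives linear space and $O(\lambda^7\log^6n)$ time. The choice
$t=\lambda$ gives succinct space and $O(\lambda^{10}\log^6n)$ time. The dependence on
the space also changes in kind. With $O(n\log n\log m/s)$ bits, the bound of
\cite{NNR} grows exponentially in $s$, whereas ours grows as $s^3$.

\paragraph{Higher dimensions.}
The same construction gives range counting in any fixed dimension.

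\begin{corollary}
For a read-only array of $n$ points with $d\ge3$ short coordinates, where $d$ is
constant, an index of $o(n\log n)$ bits counts the points in an axis-parallel box in
$O(\log^{4d-6+\eps}n)$ time.
\end{corollary}
\begin{proof}
Use keys formed by a prefix of each of the first $d-1$ coordinates, the last
coordinate, and the position. There are $O(\log^{d-1}n)$ choices of prefix lengths,
and a box splits into $O(\log^{d-1}n)$ intervals like (\ref{eq:interval}). Apply
Theorem~\ref{thm:index} to each choice, with $s=\lambda\lceil\log n\rceil^{d-2}$. The
space is $O((n\log n)/\lambda)$ bits and the time is $O(s^3\lambda^7\log^dn)$.
\end{proof}

\section{Range Majority for Variable $\alpha$}\label{sec:maj}

Majorities reduce to quantiles, as observed in \cite{NNR}. When linear space is
allowed, the standard device of sampling by random priorities is faster.

\begin{theorem}\label{thm:maj}
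With $0<\alpha<1$ given at query time, the structure of Theorem~\ref{thm:quantile}
answers $\op{Majority}(\alpha,Q)$ in $O(1/\alpha)$ times its quantile time.
Alternatively, a structure of $O(n\log n)$ bits answers it in
$O(\frac1\alpha\log^{1+\eps}n)$ time.
\end{theorem}
\begin{proof}
Let $c$ be the number of points in $Q$, and let $g=\lfloor\alpha c\rfloor+1$. In the
sorted list of the values of $Q$, an $\alpha$-majority fills at least $g$ consecutive
places, one of which is a multiple of $g$. There are fewer than $1/\alpha$ such
multiples. We find the value $v$ at each, and check it with $\cnt(Q,0,v)$.

For the second bound, assign priorities to the points by a random permutation. Fix a
rectangle with $c$ points, an integer $k\le c$, and a value of relative frequency
$\gamma$ in the rectangle, with $k\gamma\ge56\ln n$. The $k$ points of highest
priority in the rectangle form a uniform sample without replacement. By the Chernoff
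bound, which holds for such samples \cite{Hoe63}, the value occurs fewer than
$k\gamma/2$ times among them with probability at most $e^{-k\gamma/8}\le n^{-7}$. In
rank space there are at most $n^6$ such triples. We fix a permutation for which none
of them fails, a property that can be checked in polynomial time.

We store the linear-space structure of Navarro and Nekrich \cite{NN12}, which reports
the $k$ points of highest priority in a rectangle in $O(\log^{1+\eps}n+k\log^\eps n)$
time. We also store a linear-space counting structure with $O(\log n)$ query time
\cite{Cha88} for the whole set, and one for the points of each value. The total is
$O(n\log n)$ bits.

At query time let $k=\lceil(56\ln n)/\alpha\rceil$. If $c\le k$, we retrieve all
points of $Q$ and tally their values. Otherwise we tally the values of the top $k$
points. Every $\alpha$-majority is among the at most $2/\alpha$ values seen at least
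$\alpha k/2$ times, and we check each of these in its own counting structure.
Tallying takes $O(k)$ time with $m$ counters, which are reset after use.
\end{proof}

\section{Range Successor and Predecessor}\label{sec:succ}

Here we only need to know whether a count is zero. This can be decided from two
bands, using the classical split of a rectangle into two three-sided ranges.

\begin{theorem}\label{thm:succ}
Within the space of Theorem~\ref{thm:quantile}, the queries $\op{Succ}(w,Q)$ and
$\op{Pred}(w,Q)$ can be answered in worst-case time
$O(t^3\log^4m\,\log n\,(\log\log n)^7)$.
\end{theorem}
\begin{proof}
For each order $K_{j,i}$, consider the sequence of the largest $y$-coordinates of its
blocks, and the sequence of the smallest ones. We keep only their range maximum and
range minimum structures from Lemma~\ref{lem:tools}(f). This adds $O(n/s)$ bits per
order, which is absorbed by increasing the constant in $s$.

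We test whether $\cnt(Q,j,v)>0$ as follows. If $y_0=y_1$, we use (\ref{eq:interval})
with $i=0$. Otherwise let $i$ be the highest bit in which $y_0$ and $y_1$ differ.
They lie in adjacent bands of height $2^i$. A point of the lower band has its
$y$-coordinate in $[y_0,y_1]$ exactly when that coordinate is at least $y_0$.

Compute the interval (\ref{eq:interval}) of the lower band and, if it is not empty,
the blocks containing its two ends. All blocks strictly between these lie inside the
interval. If there are any, choose one with the largest $y$-coordinate. These at most
three blocks include a highest point of the interval. We list them and test each
point directly against $Q$ and node $(j,v)$. The upper band is symmetric, with
minima. The test thus makes $O(1)$ calls to Theorem~\ref{thm:index}.

For a successor query, a binary search finds the rank of the first stored value that
is at least $w$. The ranks from there on split into $O(\log m)$ nodes. We take the
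leftmost of these with a positive count, and descend from it, always to the leftmost
child with a positive count. If there is no such node, there is no successor. This
makes $O(\log m)$ tests, each in $O(s^3\lambda^7\log n)$ time. Predecessors are
symmetric.
\end{proof}

\section{Range Sums, Minima and Maxima}\label{sec:sum}

For these queries the costly step in \cite{NNR} is following a point through up to
$\log n$ levels of a wavelet tree to read its value. Skipping levels is classical
\cite{Cha88,CLP11}, but it costs $\Omega(n\log n)$ extra bits. We store only the long
steps, and simulate the levels in between with the following string index.

\begin{lemma}[Grossi, Orlandi and Raman \cite{GOR10}]\label{lem:gor}
Let a string of length $N\ge\sigma\ge16$ over $[0,\sigma)$ be accessible in constant
time per symbol, and let $1\le\kappa\le\log\sigma$. An index of
$O(N(\log\log\log\sigma+(\log\sigma)/\kappa))$ bits supports \emph{rank} (count the
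occurrences of a symbol in a prefix) and \emph{select} (locate a given occurrence of
a symbol) in $O(\kappa(\log\log\sigma)^2)$ time.
\end{lemma}

\begin{theorem}\label{thm:sum}
For $n$ two-dimensional points with short values and any constant $\eps>0$, a
structure of $n\log n+o(n\log n)$ bits answers \op{Sum}, \op{Avg} and \op{Var} in
$O(\log^{5/2+\eps}n)$ time, and \op{Min} and \op{Max} in $O(\log^{3/2+\eps}n)$ time.
\end{theorem}
\begin{proof}
We work in rank space, but replace the arrays of Section~\ref{sec:grids}. The bare
values are kept in $y$-order. Let $b=\lceil\log n\rceil$, $D=\lceil\sqrt b\,\rceil$
and $\beta=\lceil\eps\lambda/2\rceil$. Cut each $b$-bit $y$-coordinate into digits of
$D$ bits, the first possibly shorter. For a bit string $u$, let $P(u)$ be the list,
in $x$-order, of the points whose $y$-coordinate begins with $u$. If the lists of one
depth $|u|$ are concatenated in order, $P(u)$ starts at offset $u2^{b-|u|}$.

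Call $u$ \emph{main} if it consists of whole digits. For each main $u$ with $|u|<b$
and $P(u)$ nonempty, store the string $S_u$ of the next digits of the points of
$P(u)$. These strings take $nb$ bits in total. Index each by Lemma~\ref{lem:gor} with
$\sigma=2^D$ and $\kappa=\lambda$. In addition, for each positive multiple $\ell$ of
$\beta$ below the digit length, index the string of $\ell$-bit prefixes of the
symbols of $S_u$, with $\sigma=2^\ell$ and $\kappa=\ell$. That string is read from
$S_u$ and is not stored.

Call the main depths and these depths $|u|+\ell$ \emph{indexed}. There are
$O(b/\lambda)$ of them, and consecutive ones differ by at most $\beta$. The indexes
of the first kind take $O(nb/\lambda)$ bits, and those of the second kind take
$O(nb\log\lambda/\lambda)$ bits. At most one string per depth has fewer than $2^D$
symbols, and we pad it. There are $O(n/2^D)$ strings, so pointers and padding take
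$o(n)$ bits.

Let $u$ have indexed depth. The range $[x_0,x_1]$ is mapped to an interval of $P(u)$
by $O(D)$ rank operations on whole digits, followed by at most two on a prefix string.
Conversely, given a place in $P(u)$, at most one select gives the place of the same
point in the list of the longest main prefix of $u$. Then $O(D)$ accesses and rank
operations spell out its $y$-coordinate, which gives its value. Each procedure takes
$O(D\lambda^3)$ time.

For the concatenated lists of each indexed depth, we store Lemma~\ref{lem:tools}(f)
on the values, and every $b$-th prefix sum of the values and of their squares. This
is $O(n)$ bits per depth, hence $o(n\log n)$ in all.

A query splits $[y_0,y_1]$ into $O(b)$ bands, and each band into at most $2^\beta$
bands of indexed depth. In each we obtain an interval of a list. Its minimum or
maximum requires one value, and its two sums require $O(b)$ values at its ends. The
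times are $O(2^\beta bD\lambda^3)$ and $O(2^\beta b^2D\lambda^3)$, where
$2^\beta\lambda^3=O(\log^\eps n)$. The average and the variance follow from the two
sums and the total length of the intervals.
\end{proof}

\section{Dynamism}\label{sec:dyn}

Counts can be corrected additively, and our indexes can be rebuilt in linear working
space. Periodic rebuilding therefore suffices. The updates are slower than the
$O(\log^2n/\log\log n)$ of \cite{NNR} in linear space, but the query time drops from
$O(n^\eps)$ to polylogarithmic.

\begin{theorem}\label{thm:dyn}
Let a changing set of $n$ points lie in a fixed grid $[0,U)^2$ and have values in
$[0,W)$, with $U,W\le n^{O(1)}$ at all times. A structure of $O(n)$ words answers
\op{Quantile}, \op{Succ} and \op{Pred} in worst-case time
$O(\log^6n\,(\log\log n)^7)$, and $\op{Majority}(\alpha)$ in $O(1/\alpha)$ times that
bound. Insertions, deletions and value changes take $O(\log^5n)$ expected amortized
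time.
\end{theorem}
\begin{proof}
We keep the current points in a balanced search tree and work in phases. A phase that
starts with $n_0$ points lasts $\lceil n_0/\log^2n_0\rceil$ updates. At its start we
copy the points to an array, with their original coordinates and values. On this
array we build Lemma~\ref{lem:count} with $m=W$ and $s=\lceil\log n_0\rceil$, which
takes $O(n\log n)$ bits.

For each pair $(j,i)$, a balanced tree with subtree sums records the updates of the
phase. An update to the point $(x,y)$ with value $w$ is entered under
$(\lfloor w/2^j\rfloor,\lfloor y/2^i\rfloor,x)$, with weight $+1$ for an insertion
and $-1$ for a deletion. A value change is one of each. These $O(\log^2n)$ trees
occupy $O(n)$ words and cost $O(\log^3n)$ time per update.

The current value of $\cnt(Q,j,v)$ is the static count plus one range sum per band,
so it takes $O(\lambda^7\log^5n)$ time. The searches of Theorems~\ref{thm:quantile}
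and~\ref{thm:succ} use $O(\log W)$ counts, and majorities use the first reduction of
Theorem~\ref{thm:maj}. Rebuilding takes $O(n\log^3n)$ expected time and $O(n)$ words,
which is $O(\log^5n)$ time per update of the phase.
\end{proof}

\section{Conclusions}

Quantiles, majorities and successors in a rectangle can be found in explicit
polylogarithmic worst-case time from one plain copy of the points and an index of
$o(n\log n)$ bits. The reason is that a sorted order of short keys can be searched
quickly with far less than one bit per key. This may help other structures that keep
the same items in many orders.

We do not claim that our exponents are optimal. A quantile query lists $O(\log^2n)$
classes of about $\log n$ points each, and pays about $\log^3n$ per point. Reducing
any of these factors would narrow the gap to the $O((\log n/\log\log n)^2)$ time
available in superlinear space \cite{CZ15}. We also leave open whether the dynamic
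structure can be made succinct with worst-case update time.

\end{document}
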